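\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The critical constant steady state of a Keller--Segel model]
{A short proof of the stability of the critical constant steady state of a Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyake, Wakui, and Yamada showed that the critical constant steady state of a parabolic--elliptic Keller--Segel system in $\R^N$, $N\ge3$, is asymptotically stable under small perturbations in $L^{N/2}$.
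We give a short, self-contained proof of their theorem, including all of its decay rates.
The proof is a single contraction argument based on an $L^\infty$ bound for the drift, with no frequency decomposition and no bootstrap.
It also covers $N=2$.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
%=====================================================================

This paper concerns the parabolic--elliptic Keller--Segel system
\begin{equation}
\label{eq:KS}\tag{KS}
\left\{
\begin{alignedat}{2}
\partial_t u-\Delta u+\nabla\cdot(u\nabla\psi)&=0&&\quad\text{in}\quad\R^N\times(0,\infty),\\
-\Delta\psi+\psi&=u&&\quad\text{in}\quad\R^N\times(0,\infty),\\
u(\cdot,0)&=u_0&&\quad\text{in}\quad\R^N,
\end{alignedat}
\right.
\end{equation}
near its constant steady states $(u,\psi)=(A,A)$.
Working in uniformly local Lebesgue spaces, Cygan--Karch--Krawczyk--Wakui~\cite[Theorems~2.3 and 2.4]{CKKW} proved the following for suitable ranges of $p$:
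\begin{enumerate}
\item If $0\le A<1$, then small $L^p$ perturbations of $A$ generate global solutions, which approach $A$ at the rates of the heat equation.
\item If $A>1$, then $A$ is Lyapunov unstable under $L^p$ perturbations.
\end{enumerate}
The threshold state $A=1$ was treated by Miyake--Wakui--Yamada~\cite{MWY}, who proved its asymptotic stability under small $L^{N/2}$ perturbations when $N\ge3$.
Related thresholds are studied in \cite{WY} for an attraction--repulsion system and in \cite{AKK} for the fully parabolic system.
The latter paper includes the critical state for $N\ge2$, with data that are more regular than those considered here.

\subsection{Main result}

Our purpose is to prove the theorem of \cite{MWY} by elementary means.
The heat kernel and the Bessel kernel are
\[
G(x,t)\coloneqq(4\pi t)^{-\frac N2}\e^{-\frac{|x|^2}{4t}},
\qquad
K(x)\coloneqq\int_0^\infty\e^{-\sigma}G(x,\sigma)\dd\sigma .
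\]
We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^N)$.
The space $L^p_{\rm ul}$ consists of the functions with $\sup_{z\in\R^N}\|f\|_{L^p(B_1(z))}<\infty$, and $\mathcal L^p_{\rm ul}$ is the closure in $L^p_{\rm ul}$ of the space $BUC$ of bounded uniformly continuous functions.
Solutions are understood as in \cite[Definition~1.1]{MWY}.

\begin{Definition}
Let $N\ge2$ and $u_0\in L^{N/2}_{\rm ul}$.
A global-in-time solution to \eqref{eq:KS} is a function $u\in C([0,\infty);L^{N/2}_{\rm ul})$ such that $u(0)=u_0$ and, for every $t>0$,
\begin{equation}
\label{eq:mild}
u(t)=G(t)*u_0-\int_0^t\nabla\cdot\bigl[G(t-s)*(u(s)\nabla K*u(s))\bigr]\dd s
\quad\text{in}\quad L^{N/2}_{\rm ul}.
\end{equation}
\end{Definition}

All rates will be expressed through the diffusion length
\[
\ell(t)\coloneqq\min\{t^{\frac12},t^{\frac14}\}.
\]

\begin{Theorem}
\label{thm:KS}
Let $N\ge2$.
There are $\varepsilon_*>0$ and $C>0$, depending only on $N$, such that the following holds.
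Whenever $\|u_0-1\|_{N/2}\le\varepsilon_*$, problem~\eqref{eq:KS} has a global-in-time solution $u$ which satisfies $u,\nabla u\in C((0,\infty);\mathcal L^r_{\rm ul})$ and
\begin{equation}
\label{eq:decay}
\ell(t)^{2-\frac Nr}\|u(t)-1\|_r+\ell(t)^{3-\frac Nr}\|\nabla u(t)\|_r\le C\|u_0-1\|_{\frac N2}
\end{equation}
for all $r\in[N/2,\infty]$ and $t>0$.
Consequently, $\|u(t)-1\|_{W^{1,r}}\to0$ as $t\to\infty$ for every $r\in(N/2,\infty]$.
\end{Theorem}

\begin{Remark}
In \cite[Theorem~1.2]{MWY}, estimate \eqref{eq:decay} appears with $\ell(t)$ replaced by
$\langle t\rangle_S^{1/2}\langle t\rangle_L^{1/4}$, where $\langle t\rangle_L=\sqrt{1+t^2}$ and $\langle t\rangle_S=t/\langle t\rangle_L$.
This weight equals $t^{1/2}(1+t^2)^{-1/8}$ and is therefore at most $\ell(t)$.
Hence Theorem~\ref{thm:KS} contains that theorem in full.
The case $N=2$ is not treated in \cite{MWY}, and it requires no additional argument here.
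\end{Remark}

As in \cite{CKKW,MWY}, we work with $v\coloneqq u-1$, which solves
\begin{equation}
\label{eq:P}\tag{P}
\partial_tv-\Delta v+\Delta K*v+\nabla\cdot(v\nabla K*v)=0,\qquad v(0)=v_0 .
\end{equation}
The linear part has the symbol $h(\xi)\coloneqq|\xi|^4/(1+|\xi|^2)$, which is of order four at the origin and of order two at infinity.
In \cite{MWY}, the fundamental solution is split into low and high frequencies, and its $L^1$ norms are bounded through weighted $L^2$ estimates.
A bilinear estimate with three Lebesgue exponents is then derived from the Hardy--Littlewood--Sobolev and Sobolev inequalities.
The solution is constructed for one exponent, and four further applications of the bilinear estimate reach $r=N/2$ and $r=\infty$.

Two observations replace these steps.
First, for $t\ge1$ the fundamental solution, rescaled by $\ell(t)$, stays in a bounded subset of the Schwartz space.
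This gives the linear estimates at once.
Second, the left-hand side of \eqref{eq:decay} controls the drift in $L^\infty$, with the rate
\[
\|\nabla K*v(t)\|_\infty\lesssim\frac{\ell(t)}{t}.
\]
Multiplication by a bounded drift preserves every $L^r$.
We can therefore run the contraction directly in the norm defined by \eqref{eq:decay}, for all $r$ simultaneously.

From \cite{MWY} we retain the time weights and two devices: writing the drift as $K*\nabla v$ at large times, and moving one derivative onto the nonlinearity in the gradient estimate.
The factorization \eqref{eq:S} and its use for short times come from \cite[Section~4.1]{CKKW}.
Contractions in time-weighted norms are classical; see Weissler~\cite{W} and Kato~\cite{K}.
Our short-time bound for the drift is an interpolation inequality familiar from the Biot--Savart law (see, e.g., \cite[Lemma~2.1]{GW}).
No result of these papers is assumed below.

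\subsection{Organization}

Section~\ref{sec:linear} contains the linear estimates.
In Section~\ref{sec:global}, we state the existence theorem for \eqref{eq:P} and deduce Theorem~\ref{thm:KS} from it.
We then prove the bilinear estimate and construct the solution.

\subsection{Notation}

Throughout, $N\ge2$, and $C$ denotes positive constants that depend only on $N$.
We write $\e^{t\Delta}f\coloneqq G(t)*f$ and use freely the standard estimate
\begin{equation}
\label{eq:heat}
\|\partial^\alpha\e^{t\Delta}f\|_q\le Ct^{-\frac{|\alpha|}2-\frac N2(\frac1p-\frac1q)}\|f\|_p
\qquad(1\le p\le q\le\infty,\ |\alpha|\le2).
\end{equation}
The definition of $K$ gives $\widehat K(\xi)=(1+|\xi|^2)^{-1}$, $\|K\|_1=1$, and
$\|\nabla K\|_1\le C\int_0^\infty\e^{-\sigma}\sigma^{-1/2}\dd\sigma<\infty$.
The definition of $\ell$ gives
\begin{equation}
\label{eq:ell}
\Bigl(\frac st\Bigr)^{\frac12}\le\frac{\ell(s)}{\ell(t)}\le\Bigl(\frac st\Bigr)^{\frac14}
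\quad\text{for}\quad0<s\le t.
\end{equation}
Finally, $E$ is the Banach space of $C^1$ functions in $W^{1,N/2}\cap W^{1,\infty}$ that vanish at infinity together with their gradient.

%=====================================================================
\section{Linearized equation}
\label{sec:linear}
%=====================================================================

Put $Mf\coloneqq-\Delta K*f=f-K*f$.
The operator $M$ has norm at most $2$ on every $L^p$, and it commutes with derivatives and convolutions.
The linearized equation $\partial_tw=\Delta w+Mw$ is thus solved by
\begin{equation}
\label{eq:S}
S(t)\coloneqq\e^{t\Delta}\e^{tM}.
\end{equation}
For $t>0$ we have $S(t)f=F(t)*f$, where $F(t)\coloneqq\e^{tM}G(t)$ has Fourier transform $\e^{-th}$.

\begin{Proposition}
\label{prop:linear}
For $1\le p\le q\le\infty$, $|\alpha|\le2$, $t>0$, and $f\in L^p$,
\begin{equation}
\label{eq:linear}
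\|\partial^\alpha S(t)f\|_q\le C\ell(t)^{-|\alpha|-N(\frac1p-\frac1q)}\|f\|_p .
\end{equation}
\end{Proposition}

\begin{proof}
For $t\le1$, this follows from \eqref{eq:heat} and $\|\e^{tM}f\|_p\le\e^2\|f\|_p$.

For $t\ge1$, put $a\coloneqq t^{-1/2}\in(0,1]$ and
\[
P_a(\eta)\coloneqq th(t^{-\frac14}\eta)=\frac{|\eta|^4}{1+a|\eta|^2}\ge|\eta|^2-1 .
\]
Then $F(x,t)=t^{-N/4}H_a(t^{-1/4}x)$, where $\widehat{H_a}=\e^{-P_a}$.
Every $\eta$-derivative of $\e^{-P_a}$ has the form $Q(a,\eta)(1+a|\eta|^2)^{-k}\e^{-P_a(\eta)}$ with a polynomial $Q$ and an integer $k\ge0$.
Hence the family $\{\e^{-P_a}\}_{0<a\le1}$ is bounded in the Schwartz space, and so is $\{H_a\}_{0<a\le1}$.
It follows that
\[
\|\partial^\alpha F(t)\|_m\le Ct^{-\frac{|\alpha|}4-\frac N4(1-\frac1m)}\quad\text{for}\quad1\le m\le\infty,
\]
and Young's inequality with $1-1/m=1/p-1/q$ gives \eqref{eq:linear}.
\end{proof}

We record two more consequences of \eqref{eq:S}.

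\begin{Lemma}
\label{lem:S}
\begin{enumerate}
\item
If $f\in L^{N/2}$, then $S(\cdot)f\in C([0,\infty);L^{N/2})$.
For every $\alpha$, the map $(t,f)\mapsto\partial^\alpha S(t)f$ is continuous from $(0,\infty)\times L^{N/2}$ to $E$.
\item
If $f\in L^{N/2}$ and $t>0$, then
\[
\int_0^t\e^{(t-s)\Delta}MS(s)f\dd s=S(t)f-\e^{t\Delta}f .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The heat semigroup has the properties in (1), and $t\mapsto\e^{tM}$ is continuous in the operator norm on $L^{N/2}$.
This proves (1).
The integrand in (2) equals $\e^{t\Delta}\frac{\mathrm d}{\mathrm ds}\e^{sM}f$.
\end{proof}

%=====================================================================
\section{Global existence of solutions to problem~\eqref{eq:P}}
\label{sec:global}
%=====================================================================

For $t>0$ and $f\in E$, let
\[
[f]_t\coloneqq\sup_{N/2\le r\le\infty}\Bigl(\ell(t)^{2-\frac Nr}\|f\|_r+\ell(t)^{3-\frac Nr}\|\nabla f\|_r\Bigr).
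\]
By H\"older's inequality, $[\,\cdot\,]_t$ is equivalent to the norm of $E$, locally uniformly in $t>0$.
Moreover, $\|f\|_{N/2}\le[f]_t$.
Therefore
\[
X\coloneqq\Bigl\{f\in C([0,\infty);L^{N/2})\cap C((0,\infty);E)\Bigm|\|f\|_X\coloneqq\sup_{t>0}\,[f(t)]_t<\infty\Bigr\}
\]
is a Banach space.
For $f,g\in X$, define $\Theta[f,g](0)\coloneqq0$ and
\[
\Theta[f,g](t)\coloneqq\int_0^t\nabla\cdot S(t-s)\bigl(f(s)\nabla K*g(s)\bigr)\dd s
\quad\text{for}\quad t>0.
\]
We solve \eqref{eq:P} in the following form.

\begin{Theorem}
\label{thm:P}
There is $\varepsilon_*=\varepsilon_*(N)>0$ such that, whenever $\|v_0\|_{N/2}\le\varepsilon_*$, the equation
\begin{equation}
\label{eq:IE}
v(t)=S(t)v_0-\Theta[v,v](t),\qquad t\ge0,
\end{equation}
has a solution $v\in X$ with
\begin{equation}
\label{eq:bound}
\|v\|_X+\sup_{t>0}\frac{t}{\ell(t)}\|\nabla K*v(t)\|_\infty\le C\|v_0\|_{\frac N2}.
\end{equation}
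\end{Theorem}

We first check that this implies the main result.

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
Apply Theorem~\ref{thm:P} to $v_0\coloneqq u_0-1$ and put $u\coloneqq1+v$.
Since $v\in X$, we have $u\in C([0,\infty);L^{N/2}_{\rm ul})$ and $u,\nabla u\in C((0,\infty);BUC)$, and $BUC$ embeds continuously into $\mathcal L^r_{\rm ul}$.
Estimate \eqref{eq:decay} is contained in \eqref{eq:bound}, and it gives the convergence in $W^{1,r}$ because $\ell(t)\to\infty$.

It remains to verify \eqref{eq:mild}.
Put $J\coloneqq v\nabla K*v$.
For $\sigma>0$ we have $J(\sigma)\in W^{1,N/2}$, and $\sigma^{1/2}\|J(\sigma)\|_{N/2}$ is bounded by \eqref{eq:bound}.
By \eqref{eq:heat} and \eqref{eq:linear}, the integrals below therefore converge absolutely in $L^{N/2}$, and $\|S(s-\sigma)\nabla\cdot J(\sigma)\|_{N/2}$ is integrable over $\{0<\sigma<s<t\}$.
Inserting \eqref{eq:IE} and using Fubini's theorem and Lemma~\ref{lem:S}-(2), we find
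\begin{align*}
\int_0^t\e^{(t-s)\Delta}Mv(s)\dd s
&=(S(t)-\e^{t\Delta})v_0-\int_0^t\bigl(S(t-\sigma)-\e^{(t-\sigma)\Delta}\bigr)\nabla\cdot J(\sigma)\dd\sigma\\
&=v(t)-\e^{t\Delta}v_0+\int_0^t\e^{(t-\sigma)\Delta}\nabla\cdot J(\sigma)\dd\sigma .
\end{align*}
Since $\e^{t\Delta}1=1$ and $\nabla\cdot(u\nabla K*u)=\nabla\cdot J-Mv$, this identity is \eqref{eq:mild}.
\end{proof}

\subsection{Bilinear estimate}

We begin with the drift and the flux at a fixed time.

\begin{Lemma}
\label{lem:flux}
Let $s>0$, and let $f,g\in E$ satisfy $[f]_s\le1$ and $[g]_s\le1$.
Put $b\coloneqq\nabla K*g$ and $J\coloneqq fb$.
Then
\begin{equation}
\label{eq:drift}
\|b\|_\infty\le Cs^{-1}\ell(s),\qquad\|\nabla\cdot b\|_\infty\le Cs^{-\frac12}\ell(s)^{-1},
\end{equation}
and, for $r\in[N/2,\infty]$,
\begin{align}
\label{eq:J1}
\|J\|_r&\le Cs^{-1}\ell(s)^{\frac Nr-1},\\
\label{eq:J2}
\|J\|_r+\|\nabla\cdot J\|_r&\le Cs^{-\frac12}\ell(s)^{\frac Nr-3}.
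\end{align}
\end{Lemma}

\begin{proof}
If $s\ge1$, we write $b=K*\nabla g$ and $\nabla\cdot b=\sum_j\partial_jK*\partial_jg$ to get
\[
\|b\|_\infty+\|\nabla\cdot b\|_\infty\le C\|\nabla g\|_\infty\le Cs^{-\frac34}.
\]
If $s\le1$, then $\|g\|_\infty\le s^{-1}$ and $\|g\|_{N/2}\le1$.
Thus $\|\nabla\cdot b\|_\infty=\|Mg\|_\infty\le2s^{-1}$, while the definition of $K$ and \eqref{eq:heat} give
\[
\|b\|_\infty\le\int_0^\infty\|\nabla\e^{\sigma\Delta}g\|_\infty\dd\sigma
\le C\int_0^s\sigma^{-\frac12}s^{-1}\dd\sigma+C\int_s^\infty\sigma^{-\frac32}\dd\sigma\le Cs^{-\frac12}.
\]
This proves \eqref{eq:drift} in both cases.

Estimate \eqref{eq:J1} now follows from $\|J\|_r\le\|f\|_r\|b\|_\infty$.
Since $\ell(s)^2\le s^{1/2}$, it implies the bound for $\|J\|_r$ in \eqref{eq:J2}.
Finally, since $\ell(s)\le s^{1/2}$,
\[
\|\nabla\cdot J\|_r\le\|\nabla f\|_r\|b\|_\infty+\|f\|_r\|\nabla\cdot b\|_\infty
\le Cs^{-\frac12}\ell(s)^{\frac Nr-3}.\qedhere
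\]
\end{proof}

\begin{Proposition}
\label{prop:bilinear}
If $f,g\in X$, then $\Theta[f,g]\in X$ and
\[
\|\Theta[f,g]\|_X\le C\|f\|_X\|g\|_X .
\]
\end{Proposition}

\begin{proof}
We may assume that $\|f\|_X=\|g\|_X=1$.
For $0<s<t$, put
\[
b(s)\coloneqq\nabla K*g(s),\qquad J(s)\coloneqq f(s)b(s),\qquad W(t,s)\coloneqq\nabla\cdot S(t-s)J(s).
\]

\smallskip\noindent\textbf{Step 1.}
We show that
\begin{equation}
\label{eq:key}
[W(t,s)]_t\le Ct^{\frac14}s^{-\frac34}(t-s)^{-\frac12}\quad\text{for}\quad0<s<t.
\end{equation}
Let $r\in[N/2,\infty]$, and abbreviate $W=W(t,s)$ and $J=J(s)$.

Suppose that $s\le t/2$, so that $\ell(t-s)$ is comparable to $\ell(t)$ by \eqref{eq:ell}.
We apply \eqref{eq:linear} from $L^{N/2}$ to $L^r$, and then \eqref{eq:J1} and \eqref{eq:ell}.
For $|\alpha|\le1$, this gives
\[
\ell(t)^{2+|\alpha|-\frac Nr}\|\partial^\alpha W\|_r
\le\frac{C}{\ell(t)}\|J\|_{\frac N2}\le\frac Cs\,\frac{\ell(s)}{\ell(t)}\le Cs^{-\frac34}t^{-\frac14},
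\]
which implies \eqref{eq:key} in this range.

Suppose that $s\ge t/2$, so that $\ell(s)$ is comparable to $\ell(t)$.
We now apply \eqref{eq:linear} from $L^r$ to $L^r$.
With \eqref{eq:J1} and \eqref{eq:ell}, we obtain
\[
\ell(t)^{2-\frac Nr}\|W\|_r\le\frac Ct\,\frac{\ell(t)}{\ell(t-s)}\le Ct^{-\frac12}(t-s)^{-\frac12}.
\]
To estimate $\nabla W$, we put the divergence on $J$ if $t-s\le1$, and both derivatives on the kernel if $t-s\ge1$.
The resulting factors are $\ell(t-s)^{-1}$ and $\ell(t-s)^{-2}$, respectively, and each equals $(t-s)^{-1/2}$ in its range.
Hence, by \eqref{eq:J2},
\[
\|\nabla W\|_r\le C(t-s)^{-\frac12}\bigl(\|\nabla\cdot J\|_r+\|J\|_r\bigr)
\le Ct^{-\frac12}(t-s)^{-\frac12}\ell(t)^{\frac Nr-3}.
\]
Since $t^{-1/2}\le t^{1/4}s^{-3/4}$, estimate \eqref{eq:key} holds in this range too.

\smallskip\noindent\textbf{Step 2.}
We have $J\in C((0,\infty);L^{N/2})$, so $W$ is continuous with values in $E$ by Lemma~\ref{lem:S}-(1).
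The substitution $s=\theta t$ and \eqref{eq:key} give
\[
\Theta[f,g](t)=\int_0^1tW(t,\theta t)\dd\theta,
\qquad
[tW(t,\theta t)]_t\le C\theta^{-\frac34}(1-\theta)^{-\frac12}.
\]
The majorant is integrable and independent of $t$.
Thus the integral converges in $E$, we have $[\Theta[f,g](t)]_t\le C$, and $\Theta[f,g]\in C((0,\infty);E)$ by dominated convergence.

\smallskip\noindent\textbf{Step 3.}
It remains to prove continuity at $t=0$.
For $t\le1$, estimate \eqref{eq:linear} gives
\[
\|\Theta[f,g](t)\|_{\frac N2}\le C\int_0^t(t-s)^{-\frac12}\|J(s)\|_{\frac N2}\dd s
\le C\sup_{0<s<t}s^{\frac12}\|J(s)\|_{\frac N2}.
\]
Take $\phi\in C_{\rm c}(\R^N)$ and write $J=(f-\phi)b+\phi b$.
Since $\|b(s)\|_\infty\le Cs^{-1/2}$ by \eqref{eq:drift} and $\|b(s)\|_{N/2}\le\|\nabla K\|_1$, we have
\[
s^{\frac12}\|J(s)\|_{\frac N2}\le C\|f(s)-\phi\|_{\frac N2}+Cs^{\frac12}\|\phi\|_\infty .
\]
As $s\searrow0$, the right-hand side tends to $C\|f(0)-\phi\|_{N/2}$, which can be made arbitrarily small.
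Hence $\Theta[f,g](t)\to0$ in $L^{N/2}$ as $t\searrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P}}

By Proposition~\ref{prop:linear} and Lemma~\ref{lem:S}-(1), we have $S(\cdot)v_0\in X$ and $\|S(\cdot)v_0\|_X\le c_1\|v_0\|_{N/2}$ with $c_1=c_1(N)>0$.
Let $c_2$ be the constant in Proposition~\ref{prop:bilinear}, and put
\[
\varepsilon_*\coloneqq\frac1{8c_1c_2},\qquad
R\coloneqq2c_1\|v_0\|_{\frac N2},\qquad
\Psi[f]\coloneqq S(\cdot)v_0-\Theta[f,f].
\]
If $\|v_0\|_{N/2}\le\varepsilon_*$, then $c_2R\le1/4$.
For $f,g\in X$ of norm at most $R$, it follows that
\[
\|\Psi[f]\|_X\le\frac R2+c_2R^2\le R,
\qquad
\|\Psi[f]-\Psi[g]\|_X\le2c_2R\|f-g\|_X\le\frac12\|f-g\|_X .
\]
By the Banach fixed point theorem, \eqref{eq:IE} has a solution $v\in X$ with $\|v\|_X\le R$.
Together with the first estimate in \eqref{eq:drift}, this gives \eqref{eq:bound}.
\qed

\end{document}
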